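\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\F}{\mathrm{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{frontmatter}

\title{Strange attractors in shear-free Stuart--Landau populations with heterogeneous growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that unequal linear growth rates and complex global coupling produce strange attractors in Stuart--Landau oscillators that share one natural frequency and have no Kerr term. Such chaos had been observed numerically for eight oscillators at one ratio of dissipative to reactive coupling. We establish it, on parameter sets of positive measure, for every population of three or more self-sustained oscillators. In large populations it occurs for every coupling coefficient with nonnegative real part and nonzero imaginary part, and the latter condition cannot be dropped. It also occurs for evenly spaced growth rates at all sufficiently large sizes. The proofs construct phase-locked states with a triple zero eigenvalue and an otherwise stable spectrum, and use no numerical integration.
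\end{abstract}

\end{frontmatter}

\section{Introduction}

Globally coupled Stuart--Landau (SL) oscillators are a standard model of collective motion in which both amplitudes and phases matter~\cite{kuramoto}. Two sources of chaos in this model have long been known from simulations. One is shear, the Kerr-type dependence of frequency on amplitude~\cite{hakim,nakagawa,ku}. The other is a spread of natural frequencies~\cite{matthews}.

A spread of linear growth rates has mostly been studied for other reasons. Daido and Nakanishi~\cite{daido} used it to describe aging, Lee et al.~\cite{lee} combined it with nonlinear frequency shifts, and Mill\'an et al.~\cite{millan} proved synchronization theorems for real coupling. Recently, Zhao and Uchida~\cite{zhao} found that it is a third source of chaos when the coupling is complex. They computed positive Lyapunov exponents for eight oscillators with evenly spaced growth rates and a dissipative-to-reactive coupling ratio of $1/4$. They also showed that real coupling gives a gradient flow, and they left open the dependence on population size and coupling ratio. Can this chaos be proved to exist, and for which sizes and couplings?

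Local bifurcation theory provides a way to answer this question. Arneodo et al.~\cite{arneodo} related chaos to equilibria with a triple zero eigenvalue, and Ib\'a\~nez and Rodr\'iguez~\cite{ibanez,barrientos} proved that generic unfoldings of such equilibria contain Shilnikov homoclinic orbits. This approach has been applied to coupled Brusselators~\cite{drubi}, to a dispersive Ginzburg--Landau equation~\cite{ovsyannikov}, and to networks with adjustable nonlinearities~\cite{nijholt}. In the present problem the nonlinearity is fixed, and only the growth rates and one coupling coefficient can be tuned.

Here we give two constructions of the required equilibrium, together with the stability estimates that make the resulting chaos attracting. The first works for every population of at least three oscillators. The second works for large populations. It covers arbitrarily weak reactive coupling as well as evenly spaced growth rates. To our knowledge, these are the first proofs of chaos in this model with neither shear nor frequency differences.

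\section{Model}

We study the system of Ref.~\cite{zhao} without its Kerr term,
\begin{equation}
\dot z_j=\left(\beta_j+\ii\omega-k_r|z_j|^2\right)z_j+C\sum_{\ell=1}^M(z_\ell-z_j),\qquad j=1,\dots,M,
\label{eq:model}
\end{equation}
where $k_r>0$ and $C=C_r+\ii C_i$. An oscillator is self-sustained if $\beta_j>0$. The growth rates are evenly spaced if
\begin{equation}
\beta_j=\beta_{\min}+\frac{j-1}{M-1}\Delta\beta .
\label{eq:even}
\end{equation}
Replacing $z_j$ by $k_r^{-1/2}e^{\ii(\omega-MC_i)t}z_j$ gives
\begin{equation}
\dot z_j=(\mu_j-|z_j|^2)z_j+f,\qquad f=C\sum_{\ell=1}^M z_\ell,\qquad \mu_j=\beta_j-MC_r .
\label{eq:main}
\end{equation}
Complex conjugation reverses the sign of $C_i$. Multiplying $C$ and all $\mu_j$ by the same positive number only rescales time and amplitude. We refer to this operation as \emph{scaling}.

Equation~\eqref{eq:main} commutes with a common rotation of all $z_j$. It therefore induces a \emph{reduced flow} on $(\mathbb C^M\setminus\{0\})/U(1)$, whose equilibria are the phase-locked states.

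\section{Chaotic regimes in parameter space}

We call Eq.~\eqref{eq:model} \emph{chaotic} if its reduced flow has a strange attractor. By this we mean a compact invariant set that has a dense orbit with a positive Lyapunov exponent and a basin with nonempty interior. The positive exponent and the open set of attracted initial conditions lift to Eq.~\eqref{eq:model}. A parameter set has \emph{positive measure} if it is not Lebesgue null.

The first result concerns the population size.

\begin{theorem}\label{th:size}
Let $M=n+p$ with integers $n\ge2$ and $p\ge1$, and let $\delta>0$. Equation~\eqref{eq:model} is chaotic for a positive-measure set of $(\beta_1,\dots,\beta_M,C)$ with all $\beta_j>0$, $C_r>0$ and $|C_r/C_i-\sqrt{p/n}|<\delta$. In particular, chaos occurs for every $M\ge3$.
\end{theorem}

The second concerns the coupling.

\begin{theorem}\label{th:coupling}
Fix $C$ with $C_r\ge0$ and $C_i\ne0$. There is $M_0$, depending only on $C_r/|C_i|$, such that for every $M\ge M_0$, Eq.~\eqref{eq:model} is chaotic for a positive-measure set of $(\beta_1,\dots,\beta_M)\in(0,\infty)^M$.
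\end{theorem}

For $C_i=0$, Eq.~\eqref{eq:main} is a gradient flow and is never chaotic~\cite{zhao}. Thus a coefficient with $C_r\ge0$ supports chaos in some population \emph{if and only if} it is not real.

The third result concerns the distribution used in Ref.~\cite{zhao}.

\begin{theorem}\label{th:even}
Fix $\kappa\in[0,1/4]$ and $\delta>0$. For every sufficiently large $M$, Eq.~\eqref{eq:model} with the growth rates~\eqref{eq:even} is chaotic for a positive-measure set of $(\beta_{\min},\Delta\beta,C)$ with $\beta_{\min}>0$, $\Delta\beta>0$ and $|C_r/C_i-\kappa|<\delta$.
\end{theorem}

\section{Triple zero eigenvalue and bifurcation to chaos}

We use the following published result on generic unfoldings of the nilpotent singularity of codimension three. The homoclinic orbits are obtained in Refs.~\cite{ibanez,barrientos}. The attractors arise from the accompanying homoclinic tangencies through the theorem of Mora and Viana~\cite{mora}; see Refs.~\cite{drubi,rodriguez}.

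\begin{theorem}[\cite{ibanez,barrientos,drubi,rodriguez}]\label{th:known}
Consider a sufficiently smooth family
\begin{equation}
\dddot x=\nu_0+\nu_1\dot x+\nu_2\ddot x+x^2+H(x,\dot x,\ddot x,\nu),\qquad \nu\in\mathbb R^3 .
\label{eq:normal}
\end{equation}
Suppose that $H$, $H_x$, $H_{\dot x}$, $H_{\ddot x}$ and $H_{xx}$ vanish at $x=\dot x=\ddot x=0$, while $H_{x\dot x}$ does not. Then, in any neighborhood of the origin, there are Shilnikov homoclinic orbits for arbitrarily small $\nu$, and there are H\'enon-like strange attractors for a positive-measure subset of any neighborhood of $\nu=0$.
\end{theorem}

It is convenient to express these hypotheses through eigenvalues. Let $\dot{\boldsymbol q}=V(\boldsymbol q,\pi)$ be a smooth family with parameters $\pi\in\mathbb R^l$, $l\ge3$. At an equilibrium $(\boldsymbol q_0,\pi_0)$ we impose three conditions.
\begin{itemize}
\item[(N1)] The Jacobian $V_{\boldsymbol q}$ has a triple zero eigenvalue with a single eigenvector $\xi$. Its other eigenvalues have negative real parts.
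\item[(N2)] The matrix $(V_{\boldsymbol q},V_\pi)$ is onto, so the nearby equilibria $(\boldsymbol q,\pi)$ form an $l$-dimensional manifold $\mathcal E$. On $\mathcal E$, let $s^3+c_2s^2+c_1s+c_0$ be the cubic whose roots are the three small eigenvalues. The map $(c_0,c_1,c_2):\mathcal E\to\mathbb R^3$ is a submersion.
\item[(N3)] The derivatives of $c_0$ and $c_1$ along the tangent vector $(\xi,0)$ are nonzero.
\end{itemize}

\begin{lemma}\label{le:criterion}
Under (N1)--(N3), every neighborhood of $\pi_0$ contains a positive-measure set of parameters with a strange attractor.
\end{lemma}

\begin{proof}
Restrict the family to a parameter-dependent center manifold, which can be taken of any finite smoothness. By (N1), there is a linear function $x$ of $\boldsymbol q-\boldsymbol q_0$ such that $(x,\dot x,\ddot x)$ are coordinates on it. The flow becomes $\dddot x=g(x,\dot x,\ddot x,\pi)$. Evaluating $g$ and its derivatives at $\dot x=\ddot x=0$, we have
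\[
\mathcal E=\{g=0\},\qquad \xi\parallel\partial_x,\qquad (c_0,c_1,c_2)=-(g_x,g_{\dot x},g_{\ddot x}).
\]
Condition (N3) says that $g_{xx}\neq0$ and $g_{x\dot x}\ne0$. Condition (N2) says that $(x,\pi)\mapsto(g,g_x,g_{\dot x},g_{\ddot x})$ is a submersion. Hence $g_x=0$ defines a graph $x=x(\pi)$, on which $\pi\mapsto(g,g_{\dot x},g_{\ddot x})$ is a submersion.

Shifting $x$ by $x(\pi)$ and multiplying it by $g_{xx}/2$ gives Eq.~\eqref{eq:normal}, with $\nu_0,\nu_1,\nu_2$ part of a coordinate system for $\pi$. Apply Theorem~\ref{th:known} for each value of the remaining coordinates, and then Fubini's theorem. The center manifold is exponentially attracting by (N1). The stable fibers through an open part of a basin within it therefore fill an open set of the full space.
\end{proof}

Conditions (N1)--(N3) remain true when further parameters are added. After a $C^3$-small perturbation of the family they hold at a nearby point, because $c_0=c_1=c_2=0$ is a regular level set and the other requirements are open.

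\section{Collinear states in populations of any size}
\label{sec:collinear}

We first prove Theorem~\ref{th:size}. The construction uses $n$ strong oscillators whose contributions to $f$ almost cancel, and $p$ weak oscillators driven by the remainder.

Set $C_r=1$ and $m=n-1$, and let $R=1/\varepsilon$ be large. Take $p$ oscillators with $\mu_j=\mu$ and common state $\zeta$, then $m$ oscillators with $\mu_j=R^2$ and common state $u$, and one oscillator with $\mu_j=(mR-\varrho)^2$ and state $w$. The parameters are $(\mu,\varrho,C_i)$. On this invariant cluster subspace we remove the rotation by keeping $u$ real, and write
\[
u=R+x_1,\qquad w=-(mR-\varrho+x_2)\,e^{-\ii\psi},\qquad \psi=\frac{y}{mR}.
\]
The frame rotates with frequency $\Omega=\im f/u$, and $\dot\psi=\Omega+\im(fe^{\ii\psi})/|w|$. On bounded sets, Eq.~\eqref{eq:main} becomes
\begin{align*}
\dot\zeta&=(\mu-|\zeta|^2)\zeta+f+O(\varepsilon),& \varepsilon^2\dot x_1&=-2x_1+O(\varepsilon),\\
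\dot y&=n\im f+O(\varepsilon),& \varepsilon^2\dot x_2&=-2m^2x_2+O(\varepsilon),
\end{align*}
with $f=C(p\zeta+\varrho+\ii y+mx_1-x_2)+O(\varepsilon)$. All remainders are analytic up to $\varepsilon=0$. By Fenichel's theorem~\cite{fenichel}, there is an attracting slow manifold $x_1,x_2=O(\varepsilon)$. As $\varepsilon\to0$, the vector field on it converges, with any fixed number of derivatives in the variables and parameters, to
\begin{equation}
\dot\zeta=(\mu-|\zeta|^2)\zeta+f,\qquad \dot y=n\im f,\qquad f=(1+\ii C_i)(p\zeta+\varrho+\ii y).
\label{eq:limit}
\end{equation}

At an equilibrium of Eq.~\eqref{eq:limit} with $f\ne0$, both $f$ and $\zeta=r$ are real, and
\begin{equation}
f=r(r^2-\mu),\qquad \varrho+\ii y=\frac{f}{1+\ii C_i}-pr .
\label{eq:limit_eq}
\end{equation}
These equilibria are parametrized by $(r,\mu,C_i)$. For $r,C_i>0$ we may use instead
\[
\lambda_1=3r^2-\mu,\qquad \lambda_2=r^2-\mu,\qquad \lambda_3=p(1+C_i^2).
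\]
In the variables $(\re\zeta,\im\zeta,y)$ the Jacobian is
\[
\begin{pmatrix}p-\lambda_1&-pC_i&-C_i\\ pC_i&p-\lambda_2&1\\ npC_i&np&n\end{pmatrix},
\]
and its characteristic polynomial has coefficients
\begin{align*}
c_0&=n\lambda_2(\lambda_3-\lambda_1),\\
c_1&=\lambda_2(\lambda_1-M)+M(\lambda_3-\lambda_1),\\
c_2&=\lambda_1+\lambda_2-M-p .
\end{align*}
All three vanish at $\lambda_1=\lambda_3=M$, $\lambda_2=p$, that is, at
\begin{equation}
r=\sqrt{n/2},\qquad \mu=\frac n2-p,\qquad C_i=\sqrt{n/p}.
\label{eq:point}
\end{equation}

At this point the last two rows of the Jacobian are independent, which gives (N1). Varying $\varrho$ and $y$ changes $f$ arbitrarily, while varying $\im\zeta$ at fixed $f$ changes only $\im\dot\zeta$, at the rate $-\lambda_2\ne0$. The total derivative of the vector field is therefore onto. The differentials
\begin{gather*}
\dd c_0=np(\dd\lambda_3-\dd\lambda_1),\qquad \dd c_1=p\,\dd\lambda_1+M(\dd\lambda_3-\dd\lambda_1),\\
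\dd c_2=\dd\lambda_1+\dd\lambda_2
\end{gather*}
are independent, which gives (N2). By Eq.~\eqref{eq:limit_eq}, $\partial_r\varrho=p(\lambda_1/\lambda_3-1)=0$. Thus $\partial_r$ changes no parameter to first order and is the kernel direction. Along it $\partial_rc_0=-6npr$ and $\partial_rc_1=-6nr$, which gives (N3).

For large $R$, conditions (N1)--(N3) consequently hold at a nearby equilibrium in the cluster subspace, the two fast eigenvalues being stable. It remains to consider perturbations that split a cluster. A perturbation with zero sum within a cluster at state $z$ leaves $f$ unchanged, and its eigenvalues solve
\[
(s+a)(s+a+2|z|^2)+\Omega^2=0,\qquad a=\re(f/z).
\]
Since $f\to pr>0$, we have $a>0$ for both $z=\zeta$ and $z=u$. These eigenvalues are stable, so (N1)--(N3) hold for the full reduced flow.

The weak oscillators have $\beta_j=\mu+M\to3n/2$, and the other growth rates are large and positive. Treating $C$ and all $\beta_j$ as parameters and applying Lemma~\ref{le:criterion} proves Theorem~\ref{th:size}. \qed

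\section{Two critical oscillators in a locked background}
\label{sec:large}

We next prove Theorems~\ref{th:coupling} and~\ref{th:even}. An SL oscillator under periodic forcing has saddle-node bifurcations and a Takens--Bogdanov point~\cite{holmes}. We place one oscillator near each, and let the rest of the population supply the forcing.

\subsection{Phase-locked states and their spectrum}

A locked state with $f=\sqrt\phi\,e^{\ii\Omega t}\neq0$ has $z_j=f/b_j$, where $b_j=a_j+\ii\Omega$ with $a_j$ real, and
\begin{equation}
(\mu_j+a_j)(a_j^2+\Omega^2)=\phi,\qquad \sum_j\frac1{b_j}=\frac1C .
\label{eq:locked}
\end{equation}
We use scaling to set $\Omega=1$. Any choice of the $a_j$ and of $\phi>0$ then determines the parameters, with
\begin{equation}
\mu_j=\rho_j-a_j,\qquad \rho_j=|z_j|^2=\frac{\phi}{1+a_j^2},\qquad
\frac{C_r}{C_i}=\frac{\sum_j a_j\rho_j}{\sum_j\rho_j},\qquad C_i>0 .
\label{eq:param}
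\end{equation}

Relative perturbations $z_j(1+u_j)$ and $f(1+v)$ obey
\begin{equation}
\dot u_j=b_j(v-u_j)-2\rho_j\re u_j,\qquad v=C\sum_j u_j/b_j .
\label{eq:linear}
\end{equation}
Identify $\mathbb C$ with $\mathbb R^2$ and drop the index $j$. Define
\begin{gather*}
L(s)=\begin{pmatrix}s+a+2\rho&-1\\1&s+a\end{pmatrix},\qquad D(s)=\det L=s^2+\tau s+d,\\
\tau=2(a+\rho),\qquad d=1+a^2+2a\rho .
\end{gather*}
The matrix of Eq.~\eqref{eq:linear} is block diagonal plus rank two, so its characteristic polynomial is
\begin{multline*}
\prod_jD_j\,\det\Big(1-C\sum_jb_j^{-1}L_j^{-1}b_j\Big)\\
=|C|^2\prod_jD_j\,\det\sum_jb_j^{-1}L_j^{-1}\operatorname{diag}(s+2\rho_j,\,s).
\end{multline*}
The factor $s$ in the second column is the rotation mode. Removing it gives the characteristic polynomial of the reduced flow,
\begin{equation}
\chi(s)=|C|^2\prod_jD_j\,\det\sum_jG_j,\qquad G=\frac PD,\qquad P=\frac N{1+a^2},
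\label{eq:chi}
\end{equation}
where
\begin{equation}
N(s)=\begin{pmatrix}(s+2\rho)\,[a(s+a)-1]&s+2a+2\rho\\ -(s+2\rho)(s+2a)&a(s+a+2\rho)-1\end{pmatrix},\quad
\frac{\det P}{D}=\frac{s+2\rho}{1+a^2}.
\label{eq:N}
\end{equation}

From now on, a subscript $a$, $x$ or $y$ denotes evaluation at that value of $a$ and at $\phi=2$. We have
\[
d_a=\frac{(a+1)(a^3-a^2+3a+1)}{1+a^2}.
\]
Its real zeros are simple. They are $a=-1$ and $a=a_*$, where $-0.2956<a_*<-0.2955$. At $a=-1$ also $\tau=0$, so this is the Takens--Bogdanov point. At $a_*$ we have $\tau=\tau_*>0$, so this is a fold. The function $\hat\mu(a)=\rho_a-a$ satisfies $\hat\mu'=-d_a/(1+a^2)$. It has a nondegenerate local maximum at $a_*$, decreases on $[a_*,\infty)$, and obeys $\hat\mu(-1)=\hat\mu(0)=2$.

\subsection{Choice of the background}

Label two oscillators $\T$ and $\F$, and call the other $M-2$ the background. Put $\eta=M^{-2/3}$. Let $(a_\T,a_\F,\phi)$ range over the complex polydisc $\mathcal U$ of radius $K\eta$ about $(-1,a_*,2)$, where $K$ is any fixed constant. We define the background values $a_j$ as holomorphic functions on $\mathcal U$, real at real points, in one of two ways.

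\emph{Case I (Theorem~\ref{th:coupling}).} Let $\kappa=C_r/|C_i|\geq0$ be the prescribed ratio. Give all background oscillators the same value $a_{\rm b}$, chosen so that the ratio in Eq.~\eqref{eq:param} is exactly $\kappa$. The implicit function theorem gives $a_{\rm b}=\kappa+O(1/M)$. The parameters are $(\mu_\T,\mu_\F,\mu_{\rm b},|C|)$.

\emph{Case II (Theorem~\ref{th:even}).} By~\ref{app:stability}, there is $A\in(0,3/5]$ with
\begin{equation}
\int_{a_*}^A(a-\kappa)W_a\,\dd a=0,\qquad W_a=\frac{d_a}{(1+a^2)^2}.
\label{eq:A}
\end{equation}
Put $\Delta=\hat\mu(a_*)-\hat\mu(A)$. Let $\F$ be oscillator $M$ and let $\T$ be oscillator $J$, where $(M-J)/M\to[\hat\mu(a_*)-2]/\Delta\in(0,1)$. Set
\[
\mu_j=\mu_\F-\frac{M-j}{M-J}\,(\mu_\F-\mu_\T).
\]
For $j\ne J,M$, let $a_j$ be the solution of $\phi/(1+a^2)-a=\mu_j$ on the branch to the right of the local maximum. The growth rates are evenly spaced, and the parameters $(\mu_\T,\mu_\F,C_r,C_i)$ are equivalent to $(\beta_{\min},\Delta\beta,C)$.

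In both cases $M|C|$ is bounded. In Case I, $MC\to\kappa+\ii$, so the three growth rates tend to $2+\kappa$, $\hat\mu(a_*)+\kappa$ and $2/(1+\kappa^2)$. In Case II, Eqs.~\eqref{eq:param} and~\eqref{eq:A} give $C_r/C_i\to\kappa$, and $\mu_1\to\hat\mu(A)>0$. Hence all $\beta_j$ are positive for large $M$. Estimating Eq.~\eqref{eq:linear} in the maximum norm shows that all eigenvalues satisfy $|s|\le S$, with $S$ independent of $M$.

The background enters Eq.~\eqref{eq:chi} through $B_M(s)=M^{-1}\sum_{j\ne\T,\F}G_j(s)$. Define
\begin{equation}
B(s)=G_\kappa(s)\ \ \text{(Case I)},\qquad
B(s)=\frac1\Delta\int_{a_*}^A\frac{N_a(s)}{D_a(s)}W_a\,\dd a\ \ \text{(Case II)},
\label{eq:B}
\end{equation}
where $G_\kappa$ is $G_a$ at $a=\kappa$. Let $\Sigma=\{\re s\ge0,\ |s|\le S\}$, and let $K'$ be any fixed constant. For large $M$ the following hold, with implied constants independent of $M$ and $K'$.
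\begin{itemize}
\item[(B1)] $B_M\to B$ uniformly on $\Sigma\times\mathcal U$, and $\det B\ne0$ on $\Sigma$.
\item[(B2)] If $s\in\Sigma$ or $|s|\le K'\eta$, then no background $D_j(s)$ vanishes, and $B_M(s)-B_M(0)=O(|s|\log M)$.
\item[(B3)] $B_M(0)$ varies by $O(\eta)$ over $\mathcal U$.
\end{itemize}

In Case I these follow at once from Eq.~\eqref{eq:N}, since $\tau$ and $d$ are positive at $a=\kappa$.

In Case II, write $k=M-j\geq1$, and let $\mu_*(\phi)$ be the local maximum of $\phi/(1+a^2)-a$. Because this maximum is nondegenerate, $a_j$ is a holomorphic function of $\phi$ and $\sqrt{\mu_*(\phi)-\mu_j}$. Moreover, $d_j$ is this square root times a nonvanishing holomorphic function of the same variables. At the center of $\mathcal U$ we thus have $d_j\asymp\sqrt{k/M}$.

Over $\mathcal U$ we have $\mu_*(\phi)-\mu_\F=O(\eta^2)$, and the spacing of the $\mu_j$ changes by a factor $1+O(\eta)$. Hence $a_j$ changes by $O(\eta)$, and $d_j$ by a factor $1+O(\eta+M^{-1/3}/k)$. Since $\eta\ll M^{-1/2}$, it follows that $|D_j(s)|\ge\text{const}\,\sqrt{k/M}$ for all $s$ in (B2). The bounds in (B2) and (B3) now follow from
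\[
\frac1M\sum_{k<M}\frac Mk=O(\log M),\qquad
\frac1M\sum_{k<M}\sqrt{\frac Mk}\left(\eta+\frac{M^{-1/3}}k\right)=O(\eta).
\]
The terms with $k\le\epsilon M$ contribute $O(\sqrt\epsilon)$ to $B_M$, and the others form a Riemann sum. This gives the convergence in (B1). The nonvanishing of $\det B$ is proved in~\ref{app:stability}.

\subsection{Triple zero eigenvalue}

For $2\times2$ matrices write $[X,Y]=\tr(\adj(X)Y)$, so that $\det(X+Y)=\det X+[X,Y]+\det Y$. Expanding Eq.~\eqref{eq:chi} gives
\begin{gather}
\chi=M^2|C|^2\det B_M\prod_{j\ne\T,\F}D_j\;\Psi,\nonumber\\
\Psi=\Big(D_\T+\frac{\alpha_\T}M\Big)\Big(D_\F+\frac{\alpha_\F}M\Big)-\frac\gamma{M^2},
\label{eq:Psi}
\end{gather}
where
\[
\alpha_j=\frac{[B_M,P_j]+M^{-1}\det P_j/D_j}{\det B_M},\qquad
\gamma=\alpha_\T\alpha_\F-\frac{[P_\T,P_\F]}{\det B_M}.
\]
For $s$ as in (B2), these functions are bounded by Eq.~\eqref{eq:N}, and the eigenvalues are exactly the zeros of $\Psi$.

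We claim that the mutual coupling $\gamma$ has a nonzero limit for $|s|\le K'\eta$. Since $[X,Y]=\tr X\tr Y-\tr XY$, the limit is
\[
\gamma_0=\tr\big(B^{-1}P_{-1}B^{-1}P_{a_*}\big)\big|_{s=0}.
\]
For $x\in\{-1,a_*\}$, Eq.~\eqref{eq:N} and $d_x=0$ give
\[
N_x(0)=-\frac1x\,\boldsymbol l_x\boldsymbol r_x^{\mathsf T},\qquad
\boldsymbol l_x=\binom{x^2-1}{-2x},\qquad \boldsymbol r_x=\binom{1+x^2}{-1}.
\]
Thus $\gamma_0$ is a nonzero multiple of the product of $\boldsymbol r_{-1}^{\mathsf T}\adj B(0)\,\boldsymbol l_{a_*}$ and $\boldsymbol r_{a_*}^{\mathsf T}\adj B(0)\,\boldsymbol l_{-1}$. Using $a_*^3-a_*^2+3a_*+1=0$, we find
\begin{align*}
\boldsymbol r_{-1}^{\mathsf T}\adj N_a(0)\,\boldsymbol l_{a_*}&=-2(1-a_*^2)(a+1)(a-a_*),\\
\boldsymbol r_{a_*}^{\mathsf T}\adj N_a(0)\,\boldsymbol l_{-1}&=-\frac{4(a+1)(a-a_*)\,[(1+a_*^2)a-2a_*]}{1+a^2}.
\end{align*}
Both are negative for every $a>a_*$. The adjugate is linear on $2\times2$ matrices, and $B(0)$ is a positive superposition of such $N_a(0)$. Hence $\gamma_0\ne0$.

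At the center of $\mathcal U$,
\begin{equation}
\dd\tau_\T=4\,\dd a_\T+\dd\phi,\qquad \dd d_\T=-2\,\dd a_\T-\dd\phi,\qquad \frac{\partial d_\F}{\partial a_\F}\ne0,
\label{eq:coords}
\end{equation}
so $(d_\T,\tau_\T,d_\F)$ are local coordinates that vanish there. Let $\alpha^0$ be the value of $\alpha_\T(0)$ at the center. By (B2) and (B3),
\begin{equation}
\alpha_\T(s)-\alpha^0=O(\eta+|s|\log M).
\label{eq:alpha}
\end{equation}
Introduce rescaled variables by
\[
d_\T=-\frac{\alpha^0}M+\eta^2X_1,\qquad \tau_\T=\eta X_2,\qquad d_\F=\tau_*\eta X_3,\qquad s=\eta\sigma .
\]
Any bounded set of $X$ lies in $\mathcal U$ for suitable $K$. Since $\eta^3=M^{-2}$, Eqs.~\eqref{eq:Psi} and~\eqref{eq:alpha} give
\begin{equation}
\frac{\Psi}{\tau_*\eta^3}\longrightarrow(\sigma^2+X_2\sigma+X_1)(\sigma+X_3)-X_*^3
\label{eq:cubic}
\end{equation}
locally uniformly in $(\sigma,X)\in\mathbb C^4$. Here $X_*\neq0$ is the real cube root of $\gamma_0/\tau_*$.

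For bounded $X$ and large $K'$, Rouch\'e's theorem shows that exactly three eigenvalues lie in $|s|<K'\eta$. By Cauchy's formula, the coefficients of their cubic satisfy
\begin{equation}
\Big(\frac{c_0}{\eta^3},\frac{c_1}{\eta^2},\frac{c_2}\eta\Big)\longrightarrow\big(X_1X_3-X_*^3,\ X_1+X_2X_3,\ X_2+X_3\big),
\label{eq:coeff}
\end{equation}
together with their derivatives in $X$. The limit vanishes at $X=(X_*^2,-X_*,X_*)$, where its Jacobian determinant is $3X_*^2\ne0$. For every large $M$ there is therefore a nearby real point at which $c_0=c_1=c_2=0$ and $X\mapsto(c_0,c_1,c_2)$ is a local diffeomorphism. We fix this locked state.

\subsection{Transverse stability and nondegeneracy}

For $s\in\Sigma$ with $|s|\ge K'\eta$, the two brackets in Eq.~\eqref{eq:Psi} equal
\[
s^2+O(\eta|s|+\eta^2)\qquad\text{and}\qquad s(s+\tau_\F)+O(\eta).
\]
For large $K'$ their product has modulus at least $\tau_*|s|^3/4\ge\tau_*K'^3/(4M^2)$, which exceeds $|\gamma|/M^2$. All nonzero eigenvalues thus have negative real parts.

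A kernel vector is a first-order variation of Eq.~\eqref{eq:locked} at fixed parameters:
\begin{equation}
d_j\,\delta a_j=\delta\phi-2\rho_j\,\delta\Omega,\qquad \sum_j\frac{\delta a_j+\ii\,\delta\Omega}{b_j^2}=0 .
\label{eq:kernel}
\end{equation}
After elimination of the background $\delta a_j$, the background part of the sum is $MB_M(0)\,(\delta\phi/2\phi,\ \delta\Omega)^{\mathsf T}$. Since $B_M(0)^{-1}$ is bounded,
\[
|\delta\phi|+|\delta\Omega|=O(M^{-1})\,(|\delta a_\T|+|\delta a_\F|).
\]
Because $|d_\F|\asymp\eta$, the equation for $j=\F$ then gives $\delta a_\F=O(M^{-1/3})\,\delta a_\T$. A kernel vector is therefore determined by $\delta a_\T$, which completes (N1).

The linearization of Eq.~\eqref{eq:locked} in the state and the parameters is onto, as an arbitrary right-hand side can be matched in the following order. In Case I, solve the background equations and the sum by varying the background $a_j$, $\phi$ and $\Omega$, as above. Then solve the two remaining equations by varying $\mu_\T$ and $\mu_\F$. In Case II, vary first $\mu_\T$ and $\mu_\F$, then the background $a_j$, and finally $C$.

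Hence $\mathcal E$ is a four-dimensional manifold. Locally it consists of our three-dimensional family and its scalings, and Eq.~\eqref{eq:coeff} gives (N2).

Finally, normalize the kernel vector by $\delta a_\T=\eta^2$. Restoring $\Omega=1$ by scaling changes its components by $O(\delta\Omega)=O(\eta^2/M)$. It does not affect the derivatives of $c_0,c_1,c_2$, since these coefficients vanish at the locked state. Equation~\eqref{eq:coords} now gives $\delta X\to(-2,0,0)$. By Eq.~\eqref{eq:coeff},
\[
\delta c_0/\eta^3\to-2X_*\ne0,\qquad \delta c_1/\eta^2\to-2 ,
\]
which is (N3).

In Case II, Lemma~\ref{le:criterion} proves Theorem~\ref{th:even}. In Case I, we let all $\beta_j$ vary and obtain a chaotic set of positive measure in $(\beta_1,\dots,\beta_M,|C|)$ at the prescribed argument of $C$. Chaos is invariant under scaling, so the chaotic set has positive measure in every slice of fixed $|C|$. Conjugation covers $C_i<0$. This proves Theorem~\ref{th:coupling}. \qed

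\section{Discussion}

We have proved that shear-free SL oscillators with equal natural frequencies and unequal growth rates can have strange attractors. The numerical evidence of Zhao and Uchida~\cite{zhao} concerned $M=8$ and $C_r/C_i=1/4$. The results above show that three oscillators suffice, and that in large populations any nonzero reactive component suffices, however strong the dissipative one. They also show that chaos with evenly spaced growth rates occurs at every large size.

The locked states of Sec.~\ref{sec:collinear} can be viewed as neighbors of flattened versions of the zero-mean-field polygons of Ref.~\cite{zhao}. In Sec.~\ref{sec:large}, heterogeneity has a specific role. It allows one mean field to bring two oscillators to two different bifurcations at once.

The method is local, and this limits the conclusions. The attractors lie near a locked state, and we have no lower bounds on the sizes of their basins or parameter sets. We do not certify the particular attractors computed in Ref.~\cite{zhao}. The population thresholds in Theorems~\ref{th:coupling} and~\ref{th:even} are not explicit, and Theorems~\ref{th:size} and~\ref{th:even} fix the coupling ratio only up to an arbitrarily small error. We leave open whether two oscillators can be chaotic, and whether the shear-free model has extensive chaos.

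\appendix
\section{Stability of the evenly spaced background}
\label{app:stability}

We show that Eq.~\eqref{eq:A} has a solution $A\in(0,3/5]$ for each $\kappa\in[0,1/4]$, and that $\det B(s)\ne0$ for $\re s\ge0$. Direct integration gives
\begin{align*}
I=\int_{a_*}^AW_a\,\dd a&=\Big[\arctan a-\frac1{(1+a^2)^2}\Big]_{a_*}^A,\\
\int_{a_*}^AaW_a\,\dd a&=\frac12\Big[\ln(1+a^2)+\arctan a+\frac{a(a^2-1)}{(1+a^2)^2}\Big]_{a_*}^A .
\end{align*}
The second integral is negative at $A=0$. At $A=3/5$ it exceeds $0.30$, while $I<1.14$, so their ratio exceeds $1/4$. The required $A$ exists by continuity.

At $A=0$ we have $I>0.13$. On $[0,3/5]$ we have $\arctan A\ge0.88A$ and $1-(1+A^2)^{-2}\ge1.27A^2$. Therefore
\begin{equation}
I\ge0.13+0.88A+1.27A^2\ge1.35\,(A+0.3)^2 .
\label{eq:Ibound}
\end{equation}

By Eq.~\eqref{eq:B},
\[
\Delta^2\det B=\frac12\iint\frac{[N_x,N_y]}{D_xD_y}\,W_xW_y\,\dd x\,\dd y ,
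\]
where $x,y\in(a_*,A]\subset[-0.3,0.6]$. Equation~\eqref{eq:N} gives $[N_x,N_y]=(s+2\rho_x)Q_{xy}+(s+2\rho_y)Q_{yx}$, with
\[
Q_{xy}=(1+xy)D_y+(x-y)\big[(1+xy)(s+y+2\rho_y)+2\rho_y-(x-y)\big].
\]
Inserting $\rho_x=2/(1+x^2)$, we obtain
\[
[N_x,N_y]=(1+xy)\big[(s+2\rho_x)D_y+(s+2\rho_y)D_x\big]-(x-y)^2(E_1s+E_0),
\]
where
\[
E_1=3+xy-\rho_x\rho_y(x+y),\qquad E_0=12-\rho_x\rho_y(1-xy)(x-y)^2 .
\]
By Eq.~\eqref{eq:A}, $\int(1+xy)W_y\,\dd y=I(1+\kappa x)$. Hence
\begin{equation}
\Delta^2\det B=I\int_{a_*}^AW_x\,(1+\kappa x)\,\frac{s+2\rho_x}{D_x}\,(1-\theta_x)\,\dd x,
\label{eq:sector}
\end{equation}
with
\[
\theta_x=\frac1{2I(1+\kappa x)(s+2\rho_x)}\int_{a_*}^AW_y\,(x-y)^2\,\frac{E_1s+E_0}{D_y}\,\dd y .
\]

Let $\re s\ge0$. In the stated range, $1.47\le\rho_x\le2$, $|E_1|\le6$ and $0<E_0\le12$. Thus $|E_1s+E_0|\le12\,|1+s/2|$. The polynomial $D_y=(s+y+\rho_y)^2-(\rho_y^2-1)$ has two negative real roots with product $d_y<4$. One of them has modulus below $2$, so $|D_y(s)|\ge d_y\,|1+s/2|$. Using $W_y\le d_y$, $\int(x-y)^2\dd y\le(A+0.3)^3/3$ and Eq.~\eqref{eq:Ibound}, we get
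\[
|\theta_x|\le\frac{(A+0.3)^3}{I(1+\kappa x)\rho_x}\le\frac{0.9}{1.35\times0.925\times1.47}<\frac12 .
\]
Consequently $|\arg(1-\theta_x)|<30^\circ$.

For the remaining factor, write
\[
\frac{D_x}{s+2\rho_x}=\frac{d_x}{2\rho_x}+s\left[1-\frac{1+x^2-2x\rho_x}{2\rho_x(s+2\rho_x)}\right].
\]
The fraction in brackets has modulus at most $2.29/13.4$ for $x\le0$ and at most $1.36/8.6$ for $x\ge0$. Both bounds are below $\sin12^\circ$. By conjugation symmetry we may assume $\im s\ge0$, and then the argument of $D_x/(s+2\rho_x)$ lies in $(-12^\circ,102^\circ)$.

For every $x\in(a_*,A]$, the integrand in Eq.~\eqref{eq:sector} is therefore nonzero with argument in $(-132^\circ,42^\circ)$. This sector has opening less than $180^\circ$, so the integral cannot vanish. \qed

\end{document}
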